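\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\mm}{\mathfrak{m}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Ancient Gauss curvature flows in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the convex ancient solutions to the $\alpha$-Gauss curvature flow in $\Sp^{n+1}$ for all $n\ge2$ and $\alpha>0$, with no assumption on curvature or symmetry. The only smooth one is the shrinking sphere. The others are pancakes with flat sides that emerge from lunes and more general wedges, and they exist precisely when $\alpha(n-2)\ge1$. Each solution is determined, up to time translation, by the region it sweeps out.
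\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gauss curvature flow goes back to Firey's study \cite{Fi} of the shapes of worn stones. For $\alpha>0$, a family of convex hypersurfaces $\Sigma_t$ moves by the \textit{$\alpha$-Gauss curvature flow} ($\alpha$-GCF) if
\begin{equation}\label{flow}
X_t=-K^\alpha\nu ,
\end{equation}
where $K$ is the product of the principal curvatures and $\nu$ is the outer unit normal. In $\R^{n+1}$, closed strictly convex solutions with $\alpha>\frac1{n+2}$ contract to round points, by work of Tso \cite{Ts85}, Andrews \cite{An99,An00}, Guan-Ni \cite{GN}, Andrews-Guan-Ni \cite{AGN} and Brendle-Choi-Daskalopoulos \cite{BCD}, among others. In the unit sphere $\Sp^{n+1}$ the same was shown by Gerhardt \cite{Ge} for $\alpha=\frac1n$ and by Chen-Huang \cite{CH} in general.

\bigskip

The equation degenerates on weakly convex hypersurfaces. Hamilton \cite{Ha} found that a flat side can survive for a positive time, and this happens whenever $\alpha>\frac1n$ \cite{An00}. Daskalopoulos-Savin \cite{DS} showed that even an edge can survive when $\alpha(n-2)>1$.

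\bigskip

A solution is \textit{ancient} if it is defined for all sufficiently negative times. Euclidean space carries many compact convex ancient flows besides the round one. For curves they were classified by Daskalopoulos-Hamilton-Sesum \cite{DHS}. Bourni-Langford-Tinaglia \cite{BLT} constructed the ancient pancake of the mean curvature flow in a slab, and B.~Choi, K.~Choi and Daskalopoulos \cite{CCD} classified the ancient Gauss curvature flows asymptotic to a cylinder with bounded $C^{1,1}$ cross-section. Recently B.~Choi, K.~Choi and Noh \cite{CCN} constructed an ancient pancake \textit{with flat sides} for the Gauss curvature flow in $\R^3$. They control the displacements of approximating flows by a differential inequality, and use this control to keep a flat-sided barrier, the \textit{frying pan}, inside the flows.

\bigskip

In the sphere, the known results on convex ancient flows are rigidity theorems. Apart from the static equator, the shrinking sphere is the only convex ancient solution of the curve shortening flow, by Bryan-Louie \cite{BrL}, and of the mean curvature flow, by Huisken-Sinestrari \cite{HS}. Bryan-Ivaki-Scheuer \cite{BIS} extended this to general curvature speeds, \textit{under the assumption that the mean curvature stays bounded backwards in time}; see also \cite{BKS}. The assumption forces the backward limit to be an equator. For \eqref{flow} it is a serious restriction, since $K$ does not control the mean curvature. As far as we know, it has remained open whether the assumption can be removed, and what the ancient solutions of \eqref{flow} in the sphere are. We answer both questions.

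\subsection{Main theorems}

Let $n\ge2$ and $\alpha>0$. A \textit{convex body} in $\Sp^{n+1}$ is a closed convex set with non-empty interior that lies in an open hemisphere. Every smooth closed convex hypersurface other than an equator bounds one \cite{dCW}. A \textit{solution} means a viscosity solution $\Sigma_t=\p\K_t$ of \eqref{flow} whose slices bound convex bodies (Definition \ref{def:visc}), continued to its maximal time. Classical solutions are included.

An ancient solution \textit{sweeps out} the set $W=\overline{\bigcup_t\K_t}$. Splitting off the lines in the cone over $W$, we can write, after a rotation,
\[
W=\Sp^{n+1}\cap(\R^{n+1-j}\times\Gamma),\qquad 0\le j\le n+1,
\]
where $\Gamma\subset\R^{j+1}$ is a closed convex cone with non-empty interior that contains no line. We call such a set a \textit{wedge of rank $j$}, and we call the great sphere $\Sp^{n-j}\times\{0\}$ its \textit{edge}. Wedges of rank $0$ are hemispheres, and wedges of rank $1$ are lunes.

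\begin{theorem}[ancient pancakes in the sphere]\label{main1}
A wedge of rank $j$ is swept out by an ancient solution to the $\alpha$-GCF in $\Sp^{n+1}$ if and only if
\[
\alpha(n-2j)\ge1 .
\]
\end{theorem}

\begin{theorem}[uniqueness]\label{main2}
Two ancient solutions that sweep out the same wedge $W$ differ by a time translation. If $W$ has rank $j$, the solution is $O(n+1-j)$-symmetric. For $j=0$ it is the shrinking sphere. For $j\ge1$ it has flat sides, in the sense that $\Sigma_t$ coincides with $\p W$ outside a neighborhood of the edge whose radius tends to zero as $t\to-\infty$. In this case $\Sigma_t$ is not of class $C^{1,1}$ for any sufficiently negative $t$.
\end{theorem}

No regularity of the cone $\Gamma$ is assumed. The two theorems give the following.

\begin{corollary}[rigidity of the shrinking sphere]
Every ancient solution with $C^{1,1}$ time slices, and in particular every smooth one, is a shrinking sphere. Non-round ancient viscosity solutions exist if and only if $\alpha(n-2)\ge1$.
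\end{corollary}

Thus for \eqref{flow} the curvature assumption of \cite{BIS} can be dropped among smooth solutions, but not among viscosity solutions. For the classical flow $\alpha=1$, up to isometries and time translations, the shrinking sphere is the only ancient solution in $\Sp^3$. In $\Sp^4$ and $\Sp^5$ there is in addition exactly one pancake for each lune angle in $(0,\pi)$. From $\Sp^6$ on, the solutions form an infinite-dimensional family.

\subsection{Outline of the paper}

Section \ref{sec2} introduces viscosity solutions and the polar flow. In Section \ref{sec3} we prove the symmetry and a differential inequality for a displacement. In Section \ref{sec4} we follow the strategy of \cite{CCN} and combine this inequality with a frying pan barrier. This proves Theorem \ref{main1}, and also shows that \textit{every} non-round ancient solution has flat sides. In Section \ref{sec5} we add the frying pan to a solution to obtain speed estimates up to the flat sides. In Section \ref{sec6} we identify the backward limit near the edge by a Brunn-Minkowski inequality, and we finish the proof of Theorem \ref{main2}.

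\section{Preliminaries}\label{sec2}

A \textit{smooth flow} is a smooth closed solution of \eqref{flow} in $\Sp^{n+1}$ with positive principal curvatures. By \cite{CH}, for every $\alpha>0$, each smooth closed hypersurface with positive principal curvatures generates a smooth flow, which exists until it contracts to a point in finite time.

\begin{definition}[viscosity solution, cf.\ \cite{An00,CCN}]\label{def:visc}
A family $\K_t$ of convex bodies is a \textit{viscosity solution} if, for every smooth flow $\p\K'_t$ and every $t_0$, each of the inclusions $\K'_{t_0}\subset\K_{t_0}$ and $\K_{t_0}\subset\K'_{t_0}$ implies the same inclusion at all later times at which both families are defined.
\end{definition}

A \textit{chart} identifies $X\in\R^{n+1}$ with the point $(X,1)/\sqrt{1+|X|^2}$ of an open hemisphere. Charts preserve convexity. Let $S(\theta,t)$, $\theta\in\Sp^n$, be the support function of a moving strictly convex hypersurface in a chart, and put $b=\nabla^2S+Sg_{\Sp^n}$ and $X=S\theta+\nabla S$. Its Gauss curvature $K$ and outward normal speed $V$ in the sphere satisfy (see \cite{CH})
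\begin{equation}\label{chart}
K=\Big(\frac{1+|X|^2}{1+S^2}\Big)^{\frac{n+2}2}\frac1{\det b},\qquad S_t=\sqrt{(1+|X|^2)(1+S^2)}\;V .
\end{equation}

\begin{proposition}[existence and stability, cf.\ {\cite[Theorem 15]{An00}}]\label{wellposed}
Every convex body $\K_0$ generates a unique maximal viscosity solution $\K_t$, $0\le t<T<\infty$. It is continuous and nonincreasing in $t$, and its inradius tends to zero as $t\to T$. Inclusions between solutions are preserved.

If convex bodies $\K_0^i$ converge to $\K_0$, then $\K^i_t\to\K_t$ locally uniformly on $[0,T)$. If the $\K^i_t$ are smooth flows, their speeds are bounded on each compact subset of $(0,T)$, uniformly for large $i$.
\end{proposition}

\begin{proof}
We work in a bounded part of a chart containing $\K_0$. By \eqref{chart}, a smooth flow satisfies $-S_t=F:=A(S,\nabla S)(\det b)^{-\alpha}$ with $A$ smooth and positive.

Suppose that the flow encloses $B_{2r}(X_0)$. The linearized operator annihilates $F$. Applied to $\chi=S-X_0\cdot\theta-r\ge r$, it gives $F(\alpha r\operatorname{tr}b^{-1}+O(1))$. So, as in \cite{Ts85}, $G=F/\chi$ satisfies $G_t\le-G^2(cG^{1/(n\alpha)}-C)$ at its spatial maximum. Hence
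\begin{equation}\label{tso}
F\le C\big(1+t^{-\frac{n\alpha}{1+n\alpha}}\big).
\end{equation}

Next, if $P_t$ is a smooth flow and $\delta$ is small, then
\[
P^\delta_t=X_0+(1+\delta)(P_{(1-C\delta)t}-X_0)
\]
moves more slowly than \eqref{flow} requires, because the dilation changes $F$ by a factor $1+O(\delta)$. It is therefore an outer barrier.

Let $T$ be the supremum of the extinction times of smooth flows starting in the interior of $\K_0$. Fix $T'<T$ and an interior point $X_0$. Choose $P_0\subset\operatorname{int}\K_0$ so close to $\K_0$ that $\K_0\subset\operatorname{int}P_0^\delta$ and that $P_{T'}$ contains a ball independent of $\delta$. All smooth flows starting near $\K_0$ lie between $P_t$ and $P^\delta_t$. By \eqref{tso}, the distance between these two bodies tends to zero with $\delta$, uniformly on $[0,T']$.

Thus smooth approximations converge to a limit $\K_t$ that does not depend on their choice. Approximating from inside and from outside shows that $\K_t$ is the unique viscosity solution, and gives the comparison and convergence statements. Finally, smooth flows starting near $\K_0$ vanish by the time $T/(1-C\delta)$, so $\K_t$ cannot contain a fixed ball up to time $T$.
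\end{proof}

The \textit{polar} of $\K\subset\Sp^{n+1}$ is $\K^\circ=\{Y\in\Sp^{n+1}:X\cdot Y\le0\text{ for all }X\in\K\}$. Polarity is a continuous, inclusion-reversing involution on convex bodies. In the smooth strictly convex case it exchanges position and normal and inverts the principal curvatures \cite{Ge}. Hence the polars $\LL_t=\K_t^\circ$ of a smooth flow expand with speed $K^{-\alpha}$, where $K$ now denotes their own Gauss curvature. In a chart,
\begin{equation}\label{polar}
S_t=(1+|X|^2)^{\frac{1-(n+2)\alpha}2}(1+S^2)^{\frac{1+(n+2)\alpha}2}(\det b)^\alpha .
\end{equation}
We call the family $\LL_t$ of polars of a solution a \textit{polar flow}.

We will also use the following case of Borell's Brunn-Minkowski inequality.

\begin{proposition}[Borell \cite{Bo}]\label{borell}
Let $\rho$ be a positive function on an open convex set $O\subset\R^d$ such that $\rho^{-1/(d+1)}$ is convex, and write $|A|_\rho=\int_A\rho$. For non-empty open convex sets $A_0,A_1\subset O$ of finite measure and $0<\lambda<1$,
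\[
|(1-\lambda)A_0+\lambda A_1|_\rho^{-1}\le(1-\lambda)|A_0|_\rho^{-1}+\lambda|A_1|_\rho^{-1}.
\]
\end{proposition}

\section{Symmetry and displacement}\label{sec3}

Fix a wedge $W$ of rank $j$. Its polar $L=W^\circ$ is a compact convex set of dimension $j$ in an open hemisphere. An ancient solution sweeps out $W$ if and only if $\LL_t$ decreases to $L$ as $t\to-\infty$. The case $j=n+1$ cannot occur, since $W$ then lies in a geodesic ball that vanishes in finite time. So let $j\le n$, and put
\begin{equation}\label{exponents}
k=n-j,\qquad m=\frac1\alpha,\qquad p=\alpha(k-j)=\alpha(n-2j),\qquad q=k-m .
\end{equation}

The point nearest to the origin in the Euclidean convex hull of $L$ has positive inner product with all of $L$. After normalizing and perturbing it, we obtain a chart that contains $L$ and is centered in the relative interior $\Omega$ of $L$. We write $X=(x,y)\in\R^j\times\R^{k+1}$, so that $0\in\Omega\subset L\subset\R^j$. Let $R=\max_L|x|+2$. For an ancient solution we only consider times $t\le t_1$, where $t_1$ is so negative that $\LL_{t_1}\subset B_R$, and we decrease $t_1$ when necessary. Unless stated otherwise, the constants $c,C>0$ depend only on $n,\alpha,L$.

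\begin{lemma}[symmetry]\label{sym}
An ancient solution sweeping out $W$ is invariant under the action of $O(k+1)$ on $y$.
\end{lemma}

\begin{proof}
We use the reflection method of Chow-Gulliver \cite{CG} with tilted equators, as is done for $j=0$ in \cite{BrL,BIS}. Fix a unit vector $e\in\{0\}\times\R^{k+1}$ and put $\theta^*=\theta-2(\theta\cdot e)e$. Rotate the sphere by a small angle in the plane of $e$ and the center of the chart, so that $L\subset\{X\cdot e<0\}$.

For very negative $t_0$, the rotated $\LL_{t_0}$ and its smooth approximations lie in the same half-space. Their support functions therefore satisfy $S(\theta)\le S(\theta^*)$ on $\{\theta\cdot e\ge0\}$. Along a smooth polar flow both sides solve \eqref{polar}, and they agree on $\{\theta\cdot e=0\}$. So the inequality persists up to $t_1$.

Pass to the limit in the approximation, let $t_0\to-\infty$, and then let the angle tend to zero. Since $e$ may be replaced by $-e$, we get $S(\theta,t)=S(\theta^*,t)$ for $t\le t_1$. These reflections generate $O(k+1)$. Later times are covered by Proposition \ref{wellposed}.
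\end{proof}

If $j=0$, the lemma says that the $\K_t$ are concentric balls. Their radius solves $r'=-\cot^{n\alpha}r$. This equation has an ancient solution in $(0,\frac\pi2)$ if and only if $n\alpha\ge1$, and that solution is unique up to time translation. Both main theorems follow in this case. \textit{From now on we assume $1\le j\le n$.}

A symmetric polar flow has the form $\LL_t=\{(x,y):|y|\le u(x,t)\}$. The \textit{profile} $u(\cdot,t)$ is a nonnegative concave function on $\LL_t\cap\R^j$.

\begin{proposition}[profile equation]
The profile of a smooth symmetric polar flow satisfies
\begin{equation}\label{profile}
u_t^m\det(-D^2u)=u^k\,w(x,u,Du)
\end{equation}
where it is positive. Here
\[
w(x,u,Du)=(1+|x|^2+u^2)^{\frac{m-n-2}2}\big(1+|Du|^2+(u-x\cdot Du)^2\big)^{\frac{m+n+2}2}.
\]
\end{proposition}

\begin{proof}
With $Q=\sqrt{1+|Du|^2}$ we have $S=(u-x\cdot Du)/Q$, $S_t=u_t/Q$ and $\det b=Q^{n+2}u^k/\det(-D^2u)$. Insert these into \eqref{polar}.
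\end{proof}

For small $u$ and $Du$ we have
\begin{equation}\label{w0}
w=w_0(x)\big(1+O(u^2+|Du|^2)\big),\qquad w_0(x)=(1+|x|^2)^{-\frac{q+j+2}2}.
\end{equation}

Fix $r_0>0$ with $\{|x|\le2r_0\}\subset L$. Fix also a smooth concave function $\varphi$ on $\R^j$ with $\varphi=r_0-|x|$ for $|x|\ge r_0/2$.

\begin{definition}[displacement]
A polar flow is \textit{admissible} on a time interval if it is $O(k+1)$-symmetric and $L\subset\LL_t\subset\overline{B_R}$ there. Its \textit{displacement} is
\[
h(t)=\min_{|x|<r_0}\frac{u(x,t)}{\varphi(x)} .
\]
\end{definition}

The function $h$ is positive, continuous and nondecreasing. Concavity gives
\begin{equation}\label{hmax}
c\,h(t)\le\max u(\cdot,t)\le C\,h(t).
\end{equation}

\begin{lemma}\label{disp}
There is $c_1>0$ such that every admissible flow satisfies
\[
h(t)-h(t')\ge c_1\int_{t'}^th^p\qquad\text{for }t'<t.
\]
\end{lemma}

\begin{proof}
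Let $\lambda'=c_1\lambda^p$ with $\lambda(t')=h(t')$. Approximate $\LL_{t'}$ from outside by smooth symmetric bodies, and let $u^i$ be the profiles of their flows. At time $t'$ we have $u^i>\lambda\varphi$ on $\{|x|\le r_0\}$.

A first contact must occur in $\{|x|<r_0\}$, and there $0<-D^2u^i\le-\lambda D^2\varphi$. This forces $|x|\le r_0/2$, where $\varphi\ge r_0/2$. Then \eqref{profile} gives $\lambda'\varphi\ge u^i_t\ge c\lambda^p$, which is false if $c_1$ is small. In the limit we get $h\ge\lambda$ after time $t'$. So the lower right derivative of $h$ is everywhere at least $c_1h^p$.
\end{proof}

\begin{corollary}\label{necessary}
If an ancient solution sweeps out $W$, then $p\ge1$.
\end{corollary}

\begin{proof}
The polar flow is admissible on $(-\infty,t_1]$ by Lemma \ref{sym}. If $p<1$, Lemma \ref{disp} gives $h(t_1)^{1-p}\ge(1-p)c_1(t_1-t)$ for all $t<t_1$, which is impossible.
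\end{proof}

\section{Ancient pancakes with flat sides}\label{sec4}

\textit{In the rest of the paper $p\ge1$.} For a unit vector $e\in\R^j$, let $d_e(x)=\max_{x'\in L}(x'-x)\cdot e$ and $x_e=x-(x\cdot e)e$. With $\gamma=1+\frac1j$, define on $L$
\[
\Psi_e=c_0\big(Ad_e-d_e^{\gamma}(B+|x_e|^2)\big),\qquad\Psi=\min_{|e|=1}\Psi_e .
\]
Barriers of this type for the elliptic Monge-Amp\`ere equation go back to Caffarelli \cite{Ca}; see Le \cite{Le} for Lipschitz estimates on general convex domains. In $\Omega$, the restriction of $-D^2\Psi_e$ to $e^\perp$ is $2c_0d_e^\gamma I$, and
\[
\det(-D^2\Psi_e)=2^{j-1}c_0^j\,d_e^{\,j-1}\big[\gamma(\gamma-1)(B+|x_e|^2)-2\gamma^2|x_e|^2\big].
\]
Choose $B$ large, then $A$ large, then $c_0$ small. Then $\Psi$ is concave, $\Psi\le1$, and in $\Omega$
\begin{equation}\label{Psi}
\begin{gathered}
c\operatorname{dist}(x,\p\Omega)\le\Psi\le C\operatorname{dist}(x,\p\Omega),\\
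|D\Psi_e|\le C,\qquad D^2\Psi_e<0,\qquad\det(-D^2\Psi_e)\ge c\,\Psi_e^{\,j-1}.
\end{gathered}
\end{equation}

For $0\le\delta\le1$ and $\lambda>0$, put
\[
\B_\delta(\lambda)=\Big\{(x,y):x\in(1+\delta)L,\ |y|\le\lambda\Psi\Big(\frac x{1+\delta}\Big)\Big\}.
\]
The polar of $\B_0(\lambda)$ is our frying pan. To see its shape, note that by \eqref{Psi} the support functions of $\B_0(\lambda)$ and $L$ agree at $(\xi,\eta)\in\R^j\times\R^{k+1}$ whenever $|\xi|\ge C\lambda|\eta|$. The polar of a set with homogeneous support function $S$ is $\{(\xi,\eta,-r)\in\Sp^{n+1}:S(\xi,\eta)\le r\}$. Therefore
\begin{equation}\label{flatside}
W\setminus\B_0(\lambda)^\circ\ \text{ lies within distance $C\lambda$ of the edge }\{\xi=0,\ r=0\}.
\end{equation}

\begin{lemma}[spherical frying pan]\label{pan}
There are constants $C_2,M\ge1$ with the following property. Let $\LL_t$ be admissible on $[t_0,t_1]$. Let $\lambda:[t_0,t_1]\to(0,2]$ be continuous, with lower left derivative $\lambda'$. Suppose that one of the following holds throughout the interval:
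\[
\mathrm{(a)}\ \ \lambda'\ge C_2\lambda^p,\qquad\qquad
\mathrm{(b)}\ \ \lambda\ge Mh\ \text{ and }\ \lambda'\ge\tfrac12c_1h^{p-1}\lambda .
\]
If $\LL_t\subset\B_\delta(\lambda(t))$ at $t=t_0$, then this holds for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $\LL^i_t\subset\LL_t$ be smooth symmetric approximations that start in the interior of $\LL_{t_0}$. Suppose that $\LL^i_t$ touches $\p\B_\delta(\lambda(t))$ for the first time at $(x,y)$. The barrier has more than one supporting hyperplane at each boundary point with $y=0$, so $y\ne0$.

Choose $e$ realizing the minimum in $\Psi=\Psi(x/(1+\delta))$. At the contact point, \eqref{Psi} gives
\[
u^i=\lambda\Psi,\qquad u^i_t\ge\lambda'\Psi,\qquad|Du^i|\le C,\qquad\det(-D^2u^i)\ge c\lambda^j\Psi^{j-1}.
\]
Hence, by \eqref{profile},
\begin{equation}\label{contact}
\lambda'/\lambda\le C(\lambda\Psi)^{p-1}\Psi^\alpha .
\end{equation}
This contradicts (a) if $C_2$ is large. In case (b) we use the displacement. By \eqref{hmax} we have $\lambda\Psi=u^i\le Ch$, so $\Psi\le C/M$. The right side of \eqref{contact} is then at most $CM^{-\alpha}h^{p-1}$, which is a contradiction if $M$ is large. Now let $i\to\infty$.
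\end{proof}

We enlarge $M$ so that $M\Psi\ge\varphi$ on $\{|x|\le r_0\}$. We also fix $c_3\in(0,1)$ with $c_3\Psi(0)<\varphi(0)$, so that $\LL_t\not\subset\B_0(c_3h(t))$. Part (a) then bounds $h$ from below in the past. Namely, if $t'<t$, $Mh(t)\le1$ and $\LL_{t'}\subset\B_0(Mh(t'))$, then
\begin{equation}\label{back}
Mh(t')\ge\lambda(t'),\qquad\text{where }\lambda'=C_2\lambda^p\text{ and }\lambda(t)=c_3h(t).
\end{equation}

\begin{theorem}[Theorem \ref{main1}]
An ancient solution sweeping out $W$ exists if and only if $p\ge1$.
\end{theorem}

\begin{proof}
Necessity is Corollary \ref{necessary}. For existence, let $\LL^i_t$ be the polar flow starting from $\B_0(1/i)$, and let $h_i$ be its displacement. Initially $1/i\le Mh_i\le C/i$. As long as the flow is admissible and $Mh_i\le1$, Lemmas \ref{disp} and \ref{pan}(b) give
\[
L\subset\LL^i_t\subset\B_0(Mh_i(t))\subset\B_0(1)\subset B_R .
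\]
So the flow exists and stays admissible until $Mh_i=1$, which happens in finite time by Lemma \ref{disp}. Translate time so that this happens at $t=0$, and let $-T_i$ be the initial time.

By \eqref{back} and Lemma \ref{disp},
\[
M^{-1}\lambda_-(t)\le h_i(t)\le\lambda_+(t)\qquad\text{on }[-T_i,0].
\]
Here $\lambda_-'=C_2\lambda_-^p$ with $\lambda_-(0)=c_3/M$, and $\lambda_+'=c_1\lambda_+^p$ with $\lambda_+(0)=1/M$. Since $p\ge1$, both functions are positive on $(-\infty,0]$ and tend to zero at $-\infty$. As $h_i(-T_i)\to0$, it follows that $T_i\to\infty$.

By the Blaschke selection theorem, a subsequence converges to a convex body at every negative integer time. By Proposition \ref{wellposed}, the limits are slices of an ancient polar flow. It satisfies $L\subset\LL_t\subset\B_0(M\lambda_+(t))$, so $\LL_t$ decreases to $L$.
\end{proof}

\begin{proposition}[flat sides]\label{flat}
Every ancient solution sweeping out $W$ satisfies $\LL_t\subset\B_0(Mh(t))$ for $t\le t_1$. In particular, its profile is defined exactly on $L$, and
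\begin{equation}\label{C0}
c\,h\Psi\le u\le Mh\Psi,\qquad|Du|\le Ch,\qquad h\big(t-h(t)^{1-p}\big)\ge c\,h(t).
\end{equation}
\end{proposition}

\begin{proof}
Since $h\to0$ as $t\to-\infty$, we may assume $Mh(t_1)\le1$. Fix $\delta\in(0,1)$. The function $\lambda=Mh+\delta\sqrt h$ satisfies condition (b) of Lemma \ref{pan}.

For very negative $t_0$, the domain of $u(\cdot,t_0)$ lies in $(1+\frac\delta2)L$, where $\Psi(x/(1+\delta))$ has a positive lower bound. Moreover $u\le Ch=o(\lambda)$. Hence $\LL_{t_0}\subset\B_\delta(\lambda(t_0))$. Apply the lemma, let $t_0\to-\infty$, and then let $\delta\to0$.

The lower bound for $u$ and the inequality $|Du|\le u/\operatorname{dist}(x,\p\Omega)$ follow from concavity. The last inequality in \eqref{C0} follows from \eqref{back}.
\end{proof}

\section{A priori estimates for the speed}\label{sec5}

Let $u$ be the profile of an ancient solution sweeping out $W$. For $t\le t_1$, define the rescaled profile
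\[
u^{[t]}(x,s)=h(t)^{-1}u\big(x,t+h(t)^{1-p}s\big).
\]
This rescaling turns \eqref{profile} into
\begin{equation}\label{scaled}
\mathcal M[u]:=u_s^m\det(-D^2u)=u^k\,w(x,\varepsilon u,\varepsilon Du),\qquad\varepsilon=h(t)\le1 .
\end{equation}

\begin{lemma}[interior regularity]\label{interior}
The profile $u$ is a smooth solution of \eqref{profile} in $\Omega\times(-\infty,t_1]$, with $D^2u<0$ and $u_t\ge c\,h^{p-1}u$. For each $\delta>0$ we have $|D^2u^{[t]}|\le C_\delta$ on $\{u^{[t]}\ge2\delta,\ s\le0\}$, uniformly in $t$.
\end{lemma}

\begin{proof}
We first make two computations for a smooth solution $u$ on $\Omega'\times[t_0,t_1]$, where $\Omega'\subset\Omega$ is open. We assume that $D^2u<0$, that $u$ and $Du$ are bounded, and that $D=\{u\ge\delta\}$ is a compact subset of this cylinder. Let $(a^{il})=(-D^2u)^{-1}$ and
\[
P\psi=m\frac{\psi_t}{u_t}-a^{il}\psi_{il}-\frac{\p\log w}{\p u_i}\psi_i .
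\]
Then $|Pu|\le C$ and $Pu_t=(k/u+\p_u\log w)u_t$.

\textit{Lower speed bound.} Suppose that $u$ is small, as it is for very negative $t_1$. Then $Pu_t\ge0$, so $P((t-t_0)u_t)\ge m$. The concave function $u_0=u(\cdot,t_0)$ satisfies $Pu_0\ge-C$. Thus, for large $C'$,
\[
Y=C'(t-t_0)u_t-(u-u_0-\delta)
\]
satisfies $PY>0$. It is nonnegative on the parabolic boundary of $D$. Hence
\begin{equation}\label{lowspeed}
C'(t-t_0)u_t\ge u-u_0-\delta\qquad\text{in }D,
\end{equation}
where $C'$ is independent of $\delta$ and $t_0$.

\textit{Hessian bound.} This is Pogorelov's estimate, cf.\ \cite{GH}, and it applies equally to \eqref{scaled}. Suppose that $u_0<\delta$, and put $v=-u$ and $\eta=u-\delta$. Constants may now depend on $\delta$. Maximize
\[
Z=\log v_{ee}+\log\eta+\tfrac\Lambda2|Dv|^2
\]
over $D$ and over unit vectors $e$. At the maximum we may assume that $e=e_1$, that $D^2v$ is diagonal, and that $v_{11}\ge1$. Differentiating the equation gives
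\[
|Pv_i|\le C,\qquad Pv_{11}\le-\sum_{i,l}\frac{v_{1il}^2}{v_{ii}v_{ll}}+Cv_{11}^2 .
\]
Therefore
\[
0\le PZ\le-\sum_{i\ge2}\frac{v_{11i}^2}{v_{11}^2v_{ii}}+\sum_i\frac{v_i^2}{\eta^2v_{ii}}+(C-\Lambda)v_{11}+\frac C\eta+C\Lambda .
\]
Since $v_{11i}/v_{11}=v_i/\eta-\Lambda v_iv_{ii}$, the terms with $i\ge2$ add up to at most $C\Lambda/\eta$. Taking $\Lambda=C+1$, we obtain $\eta v_{11}\le C$. So $(u-\delta)|D^2u|\le C_\delta$ in $D$.

\textit{Conclusion.} Now let $u$ be the ancient profile. Given $\delta$, choose $t_0$ with $u(\cdot,t_0+1)<\delta$, and approximate $\LL_{t_0}$ from inside by smooth symmetric bodies. Their profiles $u^i\le u$ converge to $u$ locally uniformly in $\Omega\times[t_0,t_1]$. Both computations apply to them for large $i$.

Together with the speed bound of Proposition \ref{wellposed} and the equation, this bounds $u^i_t$ and $-D^2u^i$ between positive constants on $\{u^i\ge3\delta\}$, independently of $i$. There the equation for $-u^i$ is uniformly parabolic and concave in the Hessian. Krylov's interior $C^{2,\beta}$ estimate \cite{Kr} and Schauder theory give smooth convergence. So $u$ is smooth and $D^2u<0$.

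Both computations now apply to $u$ itself, and the second applies to $u^{[t]}$. Finally take $t_0=t-\Lambda h(t)^{1-p}$. Lemma \ref{disp} gives $(h(t_0)/h(t))^p\le1/(c_1\Lambda)$. By \eqref{C0}, a large fixed $\Lambda$ makes $u_0\le\frac12u(\cdot,t)$. Letting $\delta\to0$ in \eqref{lowspeed} yields $u_t\ge c\,h^{p-1}u$.
\end{proof}

The next lemma says that a small multiple of the frying pan, added to a solution, absorbs a change in the rate of time. The closer we are to the flat sides, the smaller the multiple can be. Put $N=m+j$, and note that $N>1$ and
\[
k-N=q-j=m(p-1)\ge0 .
\]

\begin{lemma}[comparison near the flat sides]\label{boundary}
Let $\Lambda\ge1$, $0<\delta\le\Lambda$, $0<\eta\le2$ and $0<\varepsilon\le1$. Let $v,\tilde v$ be continuous on $L\times[-1,0]$, smooth in $\Omega\times[-1,0]$ and concave in $x$, with $v_s,\tilde v_s>0$. Suppose that both lie between $\Lambda^{-1}\Psi$ and $\Lambda\Psi$, and that
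\[
\mathcal M[v]=v^kw(x,\varepsilon v,\varepsilon Dv),\qquad
\mathcal M[\tilde v]=(1+\delta)^m\,\tilde v^kw(x,\varepsilon\tilde v,\varepsilon D\tilde v).
\]
If $\tilde v\le v$ on $\{s=-1\}\cup\{\Psi\ge\eta\}$, then $\tilde v\le v+C_\Lambda\delta\eta^{1/N}\Psi$ everywhere.
\end{lemma}

\begin{proof}
Constants in this proof depend on $\Lambda$. Let $\lambda(s)=\delta\eta^{1/N}e^{\kappa(s+1)}$ and $\varrho>0$. Suppose that $\tilde v$ touches $v+\lambda\Psi+\varrho$ from below for the first time. At the contact point we have $s>-1$ and $0<\Psi<\eta$. If $e$ realizes the minimum in $\Psi$, then
\[
\tilde v_s\ge v_s+\kappa\lambda\Psi,\qquad D\tilde v=Dv+\lambda D\Psi_e,\qquad-D^2\tilde v\ge-D^2v-\lambda D^2\Psi_e .
\]

The function $(a,A)\mapsto(a^m\det A)^{1/N}$ is concave and homogeneous of degree one, hence superadditive. Using \eqref{Psi} and $\mathcal M[v]\le C\Psi^k\le C\Psi^N$, we get
\[
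\big(\mathcal M[\tilde v]/\mathcal M[v]\big)^{1/N}\ge1+c\,\kappa^{m/N}\lambda\Psi^{-1/N}.
\]
On the other hand, $\tilde v/v$, $Dv$ and $D\tilde v$ are bounded. So the two equations bound the left side by $1+C(\delta+\lambda+\min\{\varrho/\Psi,1\})$.

Multiply by $\Psi^{1/N}$, and use $\Psi\le1$, $\delta\Psi^{1/N}\le\lambda$ and $\min\{\varrho/\Psi,1\}\le(\varrho/\Psi)^{1/N}$. This gives
\[
c\,\kappa^{m/N}\lambda\le C(\lambda+\varrho^{1/N}),
\]
with constants independent of $\kappa$. For a large fixed $\kappa$ and all small $\varrho$, this is false. Let $\varrho\to0$.
\end{proof}

\begin{proposition}[speed estimate]\label{speed}
For $t\le t_1$ we have
\begin{equation}\label{z}
c\,h^{p-1}\le\frac{u_t}u\le C\,h^{p-1}\qquad\text{in }\Omega,
\end{equation}
and
\begin{equation}\label{zs}
\p_s\log u^{[t]}\ge\frac c{1+|s|}\qquad\text{in }\Omega\times(-\infty,0].
\end{equation}
The family $\{u^{[t]}\}_{t\le t_1}$ is precompact in $C^\infty_{\rm loc}(\Omega\times(-\infty,0])$, and its limits have negative definite Hessian.
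\end{proposition}

\begin{proof}
For small $\delta$, apply Lemma \ref{boundary} with $\eta=2$ to $v=u^{[t]}$ and $\tilde v(x,s)=v(x,s+\delta(s+1))$. The hypotheses hold with a uniform $\Lambda$ by \eqref{C0}. We get $v(x,\delta)\le v(x,0)+C\delta\Psi$. Letting $\delta\to0$ gives the upper bound in \eqref{z}. The lower bound is in Lemma \ref{interior}.

It follows that $ch^p\le h'\le Ch^p$ almost everywhere. In particular
\[
h\big(t+h(t)^{1-p}s\big)^{1-p}\le h(t)^{1-p}(1+C|s|)\qquad\text{for }s\le0,
\]
which gives \eqref{zs}. By \eqref{C0}, \eqref{z} and Lemma \ref{interior}, equation \eqref{scaled} is uniformly parabolic on compact sets, independently of $t$. The Krylov and Schauder estimates give the last assertion.
\end{proof}

\begin{corollary}\label{notC11}
For $t\le t_1$, the hypersurface $\Sigma_t$ is not of class $C^{1,1}$.
\end{corollary}

\begin{proof}
We have $\det(-D^2u)=u^q(u_t/u)^{-m}w$ and $q\ge j\ge1$. By \eqref{z}, this tends to zero as $x\to\p\Omega$. So the smallest principal curvature on the smooth part of $\p\LL_t$ has infimum zero, in the chart and hence in the sphere. By polarity, the largest principal curvature of $\Sigma_t$ is unbounded.
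\end{proof}

\section{Uniqueness of ancient pancakes}\label{sec6}

\subsection{The limit profile}

Let $\mathcal A$ be the class of concave functions $v$ on $L$ that lie between two positive multiples of $\Psi$ and are smooth in $\Omega$ with $D^2v<0$. For $v\in\mathcal A$, put
\[
v^*(\xi)=\max_{x\in L}\big(\xi\cdot x+v(x)\big),\qquad S_L(\xi)=\max_{x\in L}\xi\cdot x,\qquad E(v)=\int_{\R^j}(v^*-S_L)\,d\xi .
\]
Then $v^*\ge S_L$. By strict concavity, $-Dv$ is a diffeomorphism from $\Omega$ onto the bounded set $\{v^*>S_L\}$. The functional $E$ is monotone and homogeneous of degree $j+1$.

Consider a family in $\mathcal A$ that is smooth in $\Omega$ and has bounded $v_t$ and $Dv$. Then $\p_tv^*(-Dv(x))=v_t(x)$, and $\p_tv^*=0$ almost everywhere on $\{v^*=S_L\}$. This gives the first of the following identities for almost every $t$, and homogeneity then gives the second:
\begin{equation}\label{dE}
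\frac d{dt}E(v)=\int_\Omega v_t\det(-D^2v),\qquad(j+1)E(v)=\int_\Omega v\det(-D^2v).
\end{equation}
Thus $E$ is the usual Monge-Amp\`ere energy \cite{Ts90}.

\begin{definition}[limit profile]
A function $\Phi\in\mathcal A$ is a \textit{limit profile} if, for some $\mu>0$,
\begin{equation}\label{limit}
\mu^m\det(-D^2\Phi)=\Phi^qw_0\qquad\text{in }\Omega .
\end{equation}
\end{definition}

With $w_0$ replaced by $1$, this is the eigenvalue problem of Lions \cite{Li} when $q=j$, and the superlinear problem of Tso \cite{Ts90} when $q>j$. We treat it by adapting Minkowski's classical uniqueness argument, using the fact that $E$ is affine in $v^*$.

Let $\rho_0(x,r)=r^qw_0(x)$ on $O=\Omega\times(0,\infty)$. By \eqref{w0},
\[
\rho_0^{-1/(j+2)}=\big(\sqrt{1+|x|^2}\,\big)^{1+\beta}r^{-\beta},\qquad\beta=\frac q{j+2}>0 .
\]
The function $(a,r)\mapsto a^{1+\beta}r^{-\beta}$ is convex and increasing in $a$, with positive second derivative in $r$. Also $\sqrt{1+|x|^2}$ has positive definite Hessian. So $\rho_0^{-1/(j+2)}$ has positive definite Hessian.

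Consequently, for each $\vartheta\in C_c^\infty(O)$ and all small $\delta>0$, the density $\rho=\rho_0e^{\delta\vartheta}$ satisfies the hypothesis of Proposition \ref{borell} with $d=j+1$. We call such densities \textit{allowed}. We write $J_\rho(v)$ for the $\rho$-measure of $\{0<r<v(x)\}$, and $J=J_{\rho_0}$.

\begin{lemma}[maximality]\label{max}
Let $\Phi$ be a limit profile, and let $\rho$ be an allowed density equal to $\rho_0$ on the graph of $\Phi$. If $v\in\mathcal A$ and $E(v)\le E(\Phi)$, then $J_\rho(v)\le J_\rho(\Phi)$.
\end{lemma}

\begin{proof}
Let $A_\lambda$ be the Minkowski combination of the regions under $\Phi$ and $v$, with weights $1-\lambda$ and $\lambda$. Every $(x,r)\in A_\lambda$ satisfies $\xi\cdot x+r\le(1-\lambda)\Phi^*(\xi)+\lambda v^*(\xi)$ for all $\xi$. Taking $\xi=-D\Phi(x)$ gives
\[
r\le\Phi(x)+\lambda(v^*-\Phi^*)(-D\Phi(x)).
\]
Since $\rho(x,\Phi(x))=\mu^m\det(-D^2\Phi)$, it follows that
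\[
\limsup_{\lambda\downarrow0}\frac{|A_\lambda|_\rho-J_\rho(\Phi)}\lambda\le\mu^m\int_{\{\Phi^*>S_L\}}(v^*-\Phi^*)\,d\xi\le\mu^m\big(E(v)-E(\Phi)\big)\le0 .
\]
If $J_\rho(v)>J_\rho(\Phi)$, the left side is positive by Proposition \ref{borell}.
\end{proof}

\begin{lemma}\label{uniqueprofile}
Any two limit profiles are proportional.
\end{lemma}

\begin{proof}
Positive multiples of limit profiles are limit profiles, so we may assume $E(\Phi_1)=E(\Phi_2)$. Lemma \ref{max}, applied in both directions, gives $J(\Phi_1)=J(\Phi_2)$.

Suppose that $\Phi_1<\Phi_2$ somewhere. Take a nonzero $\vartheta\ge0$ supported in $\{\Phi_1<r<\Phi_2\}$. The corresponding allowed density satisfies $J_\rho(\Phi_2)>J(\Phi_2)=J_\rho(\Phi_1)$, contrary to Lemma \ref{max}. The same argument applies with the indices exchanged.
\end{proof}

\begin{proposition}[backward asymptotics]\label{asymp}
There is a limit profile $\Phi$, depending only on $n,\alpha,L$, such that every ancient solution sweeping out $W$ satisfies
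\[
u^{[t]}\longrightarrow a(s)\Phi(x)\quad\text{in }C^\infty_{\rm loc}(\Omega\times(-\infty,0])\quad\text{as }t\to-\infty .
\]
Here $a'=\mu a^p$ and $a(0)=1$, with $\mu$ as in \eqref{limit}.
\end{proposition}

\begin{proof}
By \eqref{C0}, the quantity
\[
H(t)=\frac{\log J(u)}{q+1}-\frac{\log E(u)}{j+1}
\]
is bounded. Let $z=u_t/u$ and $\omega=w/w_0=1+O(h^2)$. Let $\langle\cdot\rangle$ denote the average over $\Omega$ with respect to $u^{q+1}w_0\,dx$. From \eqref{dE} and $\det(-D^2u)=u^qz^{-m}w$ we obtain
\[
H'=\langle z\rangle-\frac{\langle z^{1-m}\omega\rangle}{\langle z^{-m}\omega\rangle}.
\]
The difference $\langle z\rangle\langle z^{-m}\rangle-\langle z^{1-m}\rangle$ is half the double average of
\[
\big(z(x)-z(x')\big)\big(z(x')^{-m}-z(x)^{-m}\big).
\]
Hence \eqref{z} gives
\[
H'\ge c\,h^{1-p}\big\langle(z-\langle z\rangle)^2\big\rangle-Ch^{p+1}.
\]
The last term is integrable on $(-\infty,t_1]$ by Lemma \ref{disp}. Therefore the integral of $h^{1-p}\langle(z-\langle z\rangle)^2\rangle$ over $(-\infty,t]$ tends to zero as $t\to-\infty$.

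This integral is invariant under our rescaling. So in every subsequential limit of $u^{[t]}$, the function $z$ is independent of $x$. Such a limit has the form $a(s)\Phi(x)$ with $a(0)=1$ and $\Phi\in\mathcal A$, and it solves \eqref{scaled} with $\varepsilon=0$. Separating variables gives \eqref{limit} and $a'=\mu a^p$. Since $\min_{|x|<r_0}\Phi/\varphi=1$, Lemma \ref{uniqueprofile} determines $\Phi$, and hence $\mu$.
\end{proof}

For example, let $n=3$ and $\alpha=1$, and let $W$ be a lune of angle $\pi-\ell$. Center the chart at the midpoint of $L$. Then $\Phi$ is a multiple of $\sqrt{1+x^2}\cos(\frac\pi\ell\arctan x)$, and the pancake leaves the lune at the exponential rate $\mu=\ell^2/(\pi^2-\ell^2)$.

\subsection{The linearized equation}

Let $(U^{il})$ be the cofactor matrix of $-D^2\Phi$, which is divergence free. Put
\[
d\mm=\Phi\det(-D^2\Phi)\,dx,\qquad\mathcal E(f)=\int_\Omega\Phi^2U^{il}f_if_l\,dx,\qquad\Delta_\Phi f=\frac{\p_i(\Phi^2U^{il}f_l)}{\Phi\det(-D^2\Phi)} .
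\]
The measure $\mm$ is finite. We linearize \eqref{scaled} with $\varepsilon=0$ at $a\Phi$, in the direction $fa\Phi$. In the time variable $\sigma=\log a(s)\in(-\infty,0]$, the result is
\begin{equation}\label{lin}
m f_\sigma=\Delta_\Phi f+(q-j)f .
\end{equation}

\begin{lemma}[Liouville property]\label{liouville}
A bounded smooth solution of \eqref{lin} on $\Omega\times(-\infty,0]$ with $f(0,0)=0$ vanishes identically.
\end{lemma}

\begin{proof}
\textit{Step 1.} We derive a Poincar\'e inequality from Lemma \ref{max}, in the spirit of \cite{BoL}. Given a compact set $D\subset\Omega$, choose an allowed density $\rho$ such that, on the graph of $\Phi$,
\[
\rho=\rho_0\qquad\text{and}\qquad\p_r\log\rho=(q+\chi)/\Phi ,
\]
where $0\le\chi\in C_c^\infty(\Omega)$ and $\chi>0$ on $D$. For this, take $\vartheta$ to be $r-\Phi(x)$ times a cutoff function.

Let $f\in C^\infty_c(\Omega)$ with $\int f\,d\mm=0$, and put $\psi=f\Phi$. By \eqref{dE} and integration by parts,
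\[
E(\Phi+\lambda\psi)=E(\Phi)+\tfrac12\lambda^2Q+O(\lambda^3),\qquad Q=\int U^{il}\psi_i\psi_l\,dx=\mathcal E(f)+j\int f^2d\mm .
\]
Multiply $\Phi+\lambda\psi$ by the constant $1-\lambda^2Q/(2\mm(\Omega))+O(\lambda^3)$ that restores the value $E(\Phi)$. The resulting function $v_\lambda\in\mathcal A$ satisfies
\[
J_\rho(v_\lambda)=J_\rho(\Phi)+\tfrac12\lambda^2\mu^m\Big(\int(q+\chi)f^2d\mm-Q\Big)+O(\lambda^3).
\]
So Lemma \ref{max} gives
\begin{equation}\label{poincare}
\mathcal E(f)\ge\int(q-j+\chi)f^2d\mm .
\end{equation}

\textit{Step 2.} We show that the boundary is negligible. Integration by parts gives
\[
\int_{\{\Phi>\delta\}}U^{il}\Phi_i\Phi_l=j\int(\Phi-\delta)_+\det(-D^2\Phi)\le j\,\mm(\Omega),
\]
so $U^{il}\Phi_i\Phi_l$ is integrable. Let $\zeta_\delta=\zeta(\Phi/\delta)$, where $\zeta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then
\[
\mathcal E(\zeta_\delta)\le C\int_{\{\Phi<2\delta\}}U^{il}\Phi_i\Phi_l\longrightarrow0\qquad\text{as }\delta\to0 .
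\]
Cutting off and correcting the mean, we extend \eqref{poincare} to all bounded smooth $f$ with mean zero.

\textit{Step 3.} Now let $f$ be the given solution. Testing \eqref{lin} with $\zeta_\delta^2f$ shows that $\mathcal E(f)$ is locally integrable in $\sigma$. We may therefore test with $\zeta_\delta$ and with $\zeta_\delta^2f$, and let $\delta\to0$. The $\mm$-mean $\bar f$ of $f$ satisfies $m\bar f'=(q-j)\bar f$. The bounded function $f_0=f-\bar f$ satisfies, by \eqref{poincare},
\[
\frac m2\frac d{d\sigma}\int f_0^2\,d\mm=-\mathcal E(f_0)+(q-j)\int f_0^2\,d\mm\le-\int\chi f_0^2\,d\mm .
\]
Thus $\int f_0^2\,d\mm$ is bounded and nonincreasing, and $\int_Df_0^2\,d\mm\to0$ along some sequence $\sigma\to-\infty$. It follows that $\int f_0^2\,d\mm\le\mm(\Omega\setminus D)\sup f_0^2$ at all times. Since $D$ is arbitrary, $f=\bar f$. Finally, $\bar f(0)=0$ gives $\bar f\equiv0$.
\end{proof}

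\subsection{Comparison of time translates}

\begin{theorem}[Theorem \ref{main2} for $j\ge1$]
An ancient solution sweeping out $W$ is unique up to time translation. It is $O(k+1)$-symmetric, and for very negative times it has flat sides and is not of class $C^{1,1}$.
\end{theorem}

\begin{proof}
The second sentence follows from Lemma \ref{sym}, Proposition \ref{flat} with \eqref{flatside}, and Corollary \ref{notC11}. To prove uniqueness, let $\LL_t$ and $\hat\LL_t$ be two ancient polar flows emerging from $L$, with profiles $u,\hat u$ and displacements $h,\hat h$.

\textit{Step 1: the interval of shifts.} By \eqref{C0}, for very negative $t$ we can define
\[
\tau^-(t)=\max\{\tau:\hat\LL_{t+\tau}\subset\LL_t\},\qquad\tau^+(t)=\min\{\tau:\LL_t\subset\hat\LL_{t+\tau}\}.
\]
Since $\hat u_t>0$, we have $\tau^-\le\tau^+$. By the comparison principle, the intervals $I(t)=[\tau^-(t),\tau^+(t)]$ satisfy $I(t)\subset I(t')$ for $t'\le t$. If $|I(t)|=0$ along a sequence $t\to-\infty$, the two flows are time translates of each other. Suppose instead that
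\[
g(t):=|I(t)|\,h(t)^{p-1}>0\qquad\text{for all very negative }t .
\]

For $\tau\in I(t)$, the ratio $\hat h(t+\tau)/h(t)$ lies between two positive constants. Otherwise \eqref{C0} would give the same inclusion for all shifts near $\tau$, forcing $\tau>\tau^+$ or $\tau<\tau^-$. By \eqref{C0} and \eqref{z}, the quantity
\[
\log\frac{\hat u(x,t+\tau^+)}{\hat u(x,t+\tau^-)}
\]
is therefore bounded and comparable to $g(t)$, uniformly in $x\in\Omega$. Hence $g$ is bounded, and
\begin{equation}\label{ratio}
\Big|\log\frac{\hat u(x,t+\tau)}{u(x,t)}\Big|\le Cg(t)\qquad\text{for }x\in\Omega,\ \tau\in I(t).
\end{equation}

\textit{Step 2: the interior.} Since $g$ is bounded and positive, there are times $t_i\to-\infty$ such that $g\le2g_i$ on $(-\infty,t_i]$, where $g_i=g(t_i)$. Choose $\tau_i\in I(t_i)$ with $\hat u(0,t_i+\tau_i)=u(0,t_i)$, and put
\[
u_i=u^{[t_i]},\qquad\hat u_i(x,s)=h(t_i)^{-1}\hat u\big(x,t_i+\tau_i+h(t_i)^{1-p}s\big).
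\]
These functions solve the same equation \eqref{scaled}. We have $t_i+\tau_i\to-\infty$, and Proposition \ref{asymp} at $x=0$ gives $\hat h(t_i+\tau_i)/h(t_i)\to1$. So $u_i$ and $\hat u_i$ both converge locally smoothly to $a\Phi$, and both satisfy \eqref{zs}.

Since $\tau_i\in I(t)$ for all $t\le t_i$, \eqref{ratio} shows that
\[
f_i=g_i^{-1}\log(\hat u_i/u_i)
\]
is uniformly bounded on $\Omega\times(-\infty,0]$. Also $f_i(0,0)=0$. Subtracting the equations for $\log\hat u_i$ and $\log u_i$ gives a linear parabolic equation for $f_i$. In the time variable $\sigma$, its coefficients converge locally smoothly to those of \eqref{lin}. By the Schauder estimates and Lemma \ref{liouville},
\begin{equation}\label{fi}
f_i\to0\qquad\text{locally uniformly in }\Omega\times(-\infty,0].
\end{equation}

\textit{Step 3: near the flat sides.} For $s\in[-1,0]$, define
\[
\tilde v(x,s)=\hat u_i\big(x,\,(1+Ag_i)s-\tfrac15g_i\big).
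\]
By \eqref{zs} and the bound on $f_i$,
\[
\log\frac{\tilde v}{u_i}(x,-1)\le Cg_i-c\log\big(1+\tfrac12Ag_i\big).
\]
Since the $g_i$ are bounded, we can fix $A$ so large that this is negative for all $i$. Moreover, \eqref{zs} gives $\tilde v\le e^{-cg_i}\hat u_i$. So for fixed $\eta>0$ and large $i$, \eqref{fi} shows that $\tilde v\le u_i$ on $\{\Psi\ge\eta\}\times[-1,0]$.

Lemma \ref{boundary} now applies with $v=u_i$ and $\delta=Ag_i$, and with $\Lambda$ independent of $i$ and $\eta$. Using \eqref{zs} once more, we obtain
\[
\hat u_i\big(x,-\tfrac25g_i\big)\le e^{-cg_i}\,\tilde v(x,0)\le e^{-cg_i}\big(1+Cg_i\eta^{1/N}\big)u_i(x,0)\le u_i(x,0)
\]
for all $x\in L$, provided that $\eta$ is small and $i$ is large. In the original variables this says
\[
\tau^-(t_i)\ge\tau_i-\tfrac25|I(t_i)| .
\]

The same argument with $u_i$ and $\hat u_i$ exchanged gives $u_i(\cdot,-\frac25g_i)\le\hat u_i(\cdot,0)$. Since $\tau^+$ is nonincreasing, this implies
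\[
\tau^+(t_i)\le\tau_i+\tfrac25|I(t_i)| .
\]
Hence $|I(t_i)|\le\frac45|I(t_i)|$, which contradicts $g_i>0$.
\end{proof}

\end{document}
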